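\documentclass[reqno,11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[colorlinks,citecolor=blue,urlcolor=blue]{hyperref}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\Real}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\Re}{\mathrm{Re}}
\renewcommand{\Im}{\mathrm{Im}}
\newcommand{\const}{\mathrm{const}}

\begin{document}

\title[The spectrum of the mixed fBm: a short proof]
{The spectrum of the mixed fractional Brownian motion: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of the second order eigenvalue asymptotics for the mixed fractional
Brownian motion (fBm), due to Chigansky, Kleptsyna and Marushkevych. The covariance operator is squeezed
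between two operators with smooth spectral densities, whose eigenvalues are located by a scalar Wiener--Hopf
factorization. No singular integral equations have to be solved, and all Hurst parameters are treated at once.
The exact $L_2$-small ball asymptotics follows by a brief calculation. It also shows that the known formula
needs an additional power factor when $1/|2H-1|$ is an integer.
\end{abstract}

\maketitle

\section{Introduction}

A sum of independent Gaussian processes may resemble one summand in some respects and neither of them in others.
A well studied instance is the \emph{mixed} fractional Brownian motion
$$
\widetilde B_t=B_t+B^H_t,\qquad t\in[0,1].
$$
Here $B$ is a Brownian motion and $B^H$ is an independent fBm with Hurst index
$H\in(0,1)\setminus\{\frac12\}$, so that $\E B^H_tB^H_s=\frac12(t^{2H}+s^{2H}-|t-s|^{2H})$.
The law of $\widetilde B$ is equivalent to that of $B$ when $H>\frac34$, see \cite{Ch01}, and to that of
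$B^H$ when $H<\frac14$, see \cite{vZ07}.

Chigansky, Kleptsyna and Marushkevych \cite{CKM} found the eigenvalues of its covariance operator to the second
order and deduced the exact small ball asymptotics in $L_2$. Their proof rests on the method of \cite{ChK},
subsequently extended in \cite{N21}, \cite{CKNR}. It converts the eigenproblem into a Riemann boundary value
problem for a pair of functions, and then into a system of integral and algebraic equations. One has to show that
the integral operators are contractions, estimate the solutions, solve the system by iterations and
calibrate the enumeration of its roots.

The purpose of this paper is to show that these steps can be avoided. They are needed because the spectral
density is singular at the origin, which makes the two ends of the interval interact. The $n$-th eigenvalue,
however, is hardly affected by frequencies much smaller than $n$. We change the density at these frequencies,
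upwards and downwards, so that it becomes smooth on a large scale. The interaction is then smaller than any power
of $1/n$, and the min--max principle carries the result back to $\widetilde B$. No result of \cite{CKM} or
\cite{ChK} is used. Unlike their method, ours does not describe the eigenfunctions.

Several ingredients are borrowed. Dividing a symbol by its real zeros and factorizing the quotient is the basis of
the simple-loop method for Toeplitz matrices, see \cite{BBGM} and also \cite{W58}, \cite{DIK}. The passage to the
integrated eigenfunction comes from \cite{ChK}, and so does the idea of fixing the enumeration by continuity,
applied there with respect to $H$. A different route for singular symbols, which glues together the
eigenfunctions of half-line problems, was developed for the fractional Laplacian in \cite{Kw12}, \cite{Zh26} and
for Toeplitz matrices in \cite{Ws26}. The inversion symmetry used in Lemma \ref{lem:Theta} is familiar from
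that work. What we add is the comparison with smoothed densities and the short argument it makes possible.

Our calculation also reveals that the small ball formula of \cite{CKM} must be amended at the values
$$
H=\tfrac14,\ \tfrac13,\ \tfrac38,\ \dots,\ \tfrac58,\ \tfrac23,\ \tfrac34,
$$
see Remark \ref{rem:corr}. We prove the correct formula for all $H$.

\section{Main results}

The covariance operator of a centred Gaussian process with continuous covariance $K(x,y)$ acts on $L_2([0,1])$ by
$(K\varphi)(x)=\int_0^1K(x,y)\varphi(y)dy$. Its eigenvalues are listed in nonincreasing order, with
multiplicities. Throughout the paper
$$
\kappa:=\Gamma(2H+1)\sin(\pi H),\qquad d:=2H+1,\qquad \delta:=|2H-1|,
$$
and $h:=H\wedge\frac12$, $D:=2h+1=d\wedge2$. Note that $0<\delta<1<D\le d<3$.

\subsection{Eigenvalues of the mixed fBm}

The eigenvalues of the Brownian motion are $((n-\frac12)\pi)^{-2}$. Those of the fBm have the form
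$\kappa\nu_n(H)^{-d}$, where
$$
\nu_n(H)=\Big(n-\frac12\Big)\pi-\frac{(H-\frac12)^2}{H+\frac12}\,\frac\pi2+O(n^{-1}).
$$
The first term is due to \cite{Br03}, see also \cite{NN04}, and the second to \cite{ChK}. The following theorem
is \cite[Theorem 2.1]{CKM}.

\begin{thm}\label{eig-thm}
Let $\widetilde\lambda_n$ be the eigenvalues of the covariance operator of $\widetilde B$, and define
$\widetilde\nu_n>0$ by
$$
\widetilde\lambda_n=g(\widetilde\nu_n),\qquad g(\nu):=\nu^{-2}+\kappa\nu^{-2H-1}.
$$
Then
\begin{equation}\label{mnun}
\widetilde\nu_n=\Big(n-\frac12\Big)\pi-\theta+O\big(n^{-|2H-1|}\big),\qquad
\theta:=\frac{(h-\frac12)^2}{h+\frac12}\,\frac\pi2 .
\end{equation}
\end{thm}

\subsection{The small ball probabilities}

As in \cite{CKM}, the sign $\sim$ between two functions means that their ratio has a finite positive limit.
For the fBm, $\P(\|B^H\|_2\le\eps)\sim\eps^{\gamma(H)}\exp(-\beta(H)\eps^{-1/H})$ with a constant
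$\beta(H)>0$ and
$$
\gamma(H)=\frac1{2H}\Big(\frac54-H+H^2\Big),
$$
see \cite{Br03}, \cite{ChK}. To state the result for the mixture, write
\begin{equation}\label{c12}
g(\nu)=c_1\nu^{-D}(1+c_2\nu^{-\delta}),\qquad
(c_1,c_2):=\begin{cases}(1,\kappa)&H>\frac12,\\ (\kappa,1/\kappa)&H<\frac12,\end{cases}
\end{equation}
and put
$$
\zeta(H):=\begin{cases}\dfrac{(-1)^{m-1}c_2^m}{2\pi mh}&\text{if $m=1/\delta$ is an integer},\\[2mm]
0&\text{otherwise}.\end{cases}
$$

\begin{thm}\label{main-thm}
For all $H\in(0,1)\setminus\{\frac12\}$,
\begin{equation}\label{Peps}
\P\big(\|\widetilde B\|_2\le\eps\big)\sim
\eps^{(\gamma(H)\vee1)+\zeta(H)}
\exp\bigg(-\sum_{0\le k<1/\delta}\beta_k(H)\,\eps^{\frac{k\delta-1}{h}}\bigg),\qquad\eps\to0,
\end{equation}
with the real constants $\beta_k(H)$ defined in \eqref{beta} below.
\end{thm}

\begin{rem}\label{rem:corr}
When $1/\delta$ is not an integer, \eqref{Peps} is the formula of \cite[Theorem 2.4]{CKM}, with the same constants
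(Remark \ref{rem:same}). Two assertions of that theorem, as stated in the arXiv version, are not correct.
First, it gives the power $\gamma(H)\vee1$ also for integer $1/\delta$, where $\zeta(H)\ne0$. At these points its
formula for the last coefficient involves $\Gamma(0)$. Second, it describes all the $\beta_k(H)$ as positive, whereas
$\beta_2(H)<0$ for $H$ slightly below $\frac34$. See Example \ref{ex}.
\end{rem}

\section{Proof of Theorem \ref{eig-thm}}

The proof has four steps:
\begin{enumerate}
\renewcommand{\theenumi}{\alph{enumi}}
\item replace the spectral density by smooth ones;
\item divide the symbol of the eigenproblem by its zeros and factorize the quotient;
\item read the frequency, modulo $\pi$, off the boundary conditions;
\item find the multiple of $\pi$ by switching off the fractional component.
\end{enumerate}
We write $\widehat u(\xi)=\int e^{i\xi x}u(x)dx$ and extend functions on $[0,1]$ by zero. The index $n$ is
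assumed large, and $N$ is an arbitrary fixed exponent. Constants, including those in $O(\cdot)$, depend only on
$H$ and on the exponents $j,q,N$ when these are present.

\subsection{Smoothing the spectral density}

For an even function $f\ge1$ with $f(\xi)/(1+\xi^2)$ integrable, consider the continuous covariance
$$
K_f(x,y):=\frac1{2\pi}\int_\Real\frac{(e^{i\xi x}-1)(e^{-i\xi y}-1)}{\xi^2}f(\xi)d\xi
$$
and denote by $\lambda_n(f)>0$ the eigenvalues of its operator. The choice $f=1$ gives the Brownian motion. By the
spectral representation of the fBm, $\widetilde B$ corresponds to $f=1+p$ with $p(\xi):=\kappa|\xi|^{2-d}$.
For $\varphi\in L_2([0,1])$,
\begin{equation}\label{form}
\langle K_f\varphi,\varphi\rangle=\frac1{2\pi}\int_\Real f|\widehat\psi|^2d\xi,\qquad
\psi(x):=\int_x^1\varphi(y)dy,\quad x\in[0,1].
\end{equation}

Fix a smooth even function $0\le\chi\le1$, equal to $1$ on $[-\frac12,\frac12]$ and to $0$ outside $(-1,1)$. Let
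$$
a:=n^{(1-\delta)/2},\qquad\chi_a(\xi):=\chi(\xi/a),\qquad
p_-:=(1-\chi_a)p,\qquad p_+:=p_-+C_0a^\delta\chi_a .
$$

\begin{lem}\label{lem:sandwich}
For a suitable constant $C_0>0$,
$$
\lambda_n(1+p_-)\le\widetilde\lambda_n\le\lambda_n(1+p_+)+O(n^{-4}).
$$
\end{lem}

\begin{proof}
Since $p_-\le p$, the lower bound follows from \eqref{form} and the min--max principle. As
$\|\psi\|_2\le\|\varphi\|_2$, the upper bound follows in the same way from
\begin{equation}\label{low}
\int\chi_ap|\widehat\psi|^2\le C_0a^\delta\int\chi_a|\widehat\psi|^2+O(n^{-4})\|\psi\|_2^2 .
\end{equation}
For $|\xi|\ge1$ we have $\chi_ap\le\kappa a^\delta\chi_a$. For $|\xi|\le1$, take $\rho\in C_c^\infty(\Real)$ equal
to $1$ on $[0,1]$. Then $2\pi\widehat\psi=\widehat\rho*\widehat\psi$, and the Cauchy--Schwarz inequality gives
$$
|\widehat\psi(\xi)|^2\le C\int|\widehat\rho(\xi-\eta)|\,|\widehat\psi(\eta)|^2d\eta
\le C\int\chi_a|\widehat\psi|^2+O(a^{-N})\|\psi\|_2^2,
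$$
where we split the integral at $|\eta|=a/2$. Since $p$ is integrable on $[-1,1]$, this proves \eqref{low}.
\end{proof}

\subsection{Division and factorization}

Choose either sign, let $t\in[0,1]$, and put $f:=1+tp_\pm$ and $\lambda:=\lambda_n(f)$. Define the frequency $\nu>0$
and the weight $\mu\in[0,1]$ of the fractional component by
\begin{equation}\label{numu}
\lambda=\nu^{-2}+t\kappa\nu^{-d},\qquad\mu:=t\kappa\nu^{-d}/\lambda .
\end{equation}
Until Section \ref{sec:enum} we assume that
\begin{equation}\label{apriori}
n\le\nu\le4n .
\end{equation}
All estimates are uniform in $t$. The function $\lambda\xi^2-f(\xi)$ vanishes at $\pm\nu$, so
$$
w(\xi):=\frac{\lambda\xi^2-f(\xi)}{\lambda(\xi^2-\nu^2)}
$$
is smooth and even. For $|\xi|\ge a$ it equals $w_\mu(|\xi|/\nu)$, where
$$
w_\mu(s):=1-\mu+\mu\,\frac{1-s^{-d}}{1-s^{-2}},\qquad s>0 .
$$
The function $w_1$ is smooth and positive, and
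\begin{equation}\label{w1}
w_1(s)=s^{2-d}w_1(1/s),\qquad w_1(s)=1+O(s^{-D})\quad\text{as }s\to\infty .
\end{equation}
Put $\ell_\mu:=\log w_\mu$. Then $|\ell_\mu|\le|\ell_1|$, because $w_\mu$ lies between $1$ and $w_1$.

\begin{lem}\label{lem:w}
We have $1/n\le Cw$ and $\|w-1\|_1\le Cn$. The function $\ell:=\log w$ satisfies
\begin{gather}
\int_0^\infty|\ell(\nu s)-\ell_\mu(s)|ds\le C\,\frac{a\log n}{n},\label{close}\\
\|\ell^{(j)}\|_q\le Ca^{1/q-(1-\delta)j},\qquad j\ge1,\quad 2\le q<\infty .\label{der}
\end{gather}
\end{lem}

\begin{proof}
Let $|\xi|\ge a$. By \eqref{w1}, $w\ge1\wedge w_1(|\xi|/\nu)\ge C^{-1}n^{-\delta}$ and $w_1-1\in L_1(\Real_+)$.
The explicit formula gives $|w_1^{(j)}(s)|\le Cs^{-j}w_1(s)$. The same bound then holds for $w_\mu$, and hence
$|\ell^{(j)}(\xi)|\le C|\xi|^{-j}$.

For $|\xi|\le a$ write
$$
w(\xi)=\frac{f(\xi)-\lambda\xi^2}{\lambda\nu^2(1-\xi^2/\nu^2)} .
$$
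Here $1\le\lambda\nu^2\le Cn^\delta$ and $\lambda a^2\le Cn^{1-\delta-D}\to0$. Thus the numerator lies between
$\frac12$ and $Ca^\delta$, and its $j$-th derivative is $O(a^{\delta-j})$. Consequently
$C^{-1}n^{-\delta}\le w\le Ca^\delta$ and $|\ell^{(j)}|\le Ca^{-(1-\delta)j}$ in this region.

All the claims follow by integration. The integrand in \eqref{close} vanishes for $s\ge a/\nu$, and elsewhere it
is at most $C\log n+|\ell_1(s)|\le C\log(1/s)$.
\end{proof}

The functions $w-1$ and $\ell$ are integrable and belong to the Sobolev space $H^1(\Real)$. Therefore
$$
w=1+\widehat R,\qquad\ell=\widehat L
$$
with real, even, continuous, bounded and integrable $R$ and $L$, and $\|R\|_\infty\le Cn$. Define
$$
\ell_+(\xi):=\int_0^\infty e^{i\xi x}L(x)dx,\qquad X:=e^{-\ell_+}=1+\widehat G,\qquad
G:=\sum_{j\ge1}\frac{(-L\mathbf 1_{\Real_+})^{*j}}{j!}.
$$
The real integrable function $G$ vanishes for $x<0$ and is continuous on $[0,\infty)$, with $G(0)=-L(0)$.
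Since $\ell=\ell_++\overline{\ell_+}$, we have $|X|=w^{-1/2}$ and $wX=\exp\overline{\ell_+}$. Thus $wX-1$ is the
Fourier transform of a function supported on $(-\infty,0]$, which is the classical Wiener--Hopf identity
\begin{equation}\label{WH}
G+R+R*G=0\quad\text{on }[0,\infty).
\end{equation}

The next lemma says that one end of the interval does not feel the other.

\begin{lem}\label{lem:end}
Let $u\in C([0,1])$ satisfy $u+R*u=F$ on $[0,1]$, where $F$ is bounded and continuous on $[0,\infty)$. Then
$\|u\|_2\le Cn\|F\|_\infty$ and
$$
u(0)=F(0)+\int_0^\infty G(x)F(x)dx+O(n^{-N})\|F\|_\infty .
$$
\end{lem}

\begin{proof}
The first claim follows from $\int_0^1uF=\frac1{2\pi}\int w|\widehat u|^2\ge\|u\|_2^2\inf w$.
Let $v:=u+R*u$ on $[0,\infty)$. Since $R$ is even, \eqref{WH} gives
$$
v(0)+\int_0^\infty Gv=u(0)+\int_0^1u\,(R+G+R*G)=u(0).
$$
Now $v=F$ on $[0,1]$, and $|v|\le\|R\|_\infty\|u\|_2\le Cn^2\|F\|_\infty$ on $(1,\infty)$. It remains to show
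that $\int_1^\infty|G|$ is smaller than any power of $1/n$.

The derivative $X^{(j)}$ is a linear combination of products $X\ell_+^{(j_1)}\cdots\ell_+^{(j_r)}$ with $j_i\ge1$
and $j_1+\dots+j_r=j$. The projection $\ell\mapsto\ell_+$ commutes with differentiation and is bounded on $L_q$,
$1<q<\infty$, by M.~Riesz's theorem on the Hilbert transform. So \eqref{der} holds for $\ell_+$ too. Using
$|X|\le Cn^{1/2}$ and H\"older's inequality with the exponents $2j/j_i$, we get
$$
\int_1^\infty|G|\le\|x^jG\|_2\le\|X^{(j)}\|_2\le Cn^{1/2}a^{1/2-(1-\delta)j}.
$$
Since $a$ is a positive power of $n$ and $j\ge1$ is arbitrary, the claim follows.
\end{proof}

\subsection{The boundary conditions}

Define the phase
$$
\Theta(\mu):=\frac2\pi\,\mathrm{p.v.}\!\int_0^\infty\frac{\ell_\mu(s)}{1-s^2}ds
-\arctan\bigg(\frac1\pi\int_0^\infty\ell_\mu(s)ds\bigg),\qquad\mu\in[0,1].
$$

\begin{lem}\label{lem:quant}
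Under \eqref{apriori}, the distance from $\nu+\Theta(\mu)-\frac\pi2$ to $\pi\mathbb Z$ is $O(an^{-1}\log n)$.
\end{lem}

\begin{proof}
Let $\varphi\ne0$ be a real solution of $K_f\varphi=\lambda\varphi$, and let $\psi$ be as in \eqref{form}. The
kernel is continuous and $K_f(0,y)=0$, so $\psi\in C^1([0,1])$ and
$$
\psi(1)=0,\qquad\psi'(0)=0 .
$$
Test the eigenvalue equation against $-\eta'$, where $\eta\in C_c^\infty((0,1))$. The polarized form of
\eqref{form} gives $\int(\lambda\xi^2-f)\widehat\psi\,\overline{\widehat\eta}\,d\xi=0$. By the definition of $w$,
this means that $\int(\psi+R*\psi)(\eta''+\nu^2\eta)dx=0$. Hence, for some $A\in\mathbb C$,
\begin{equation}\label{conv}
\psi+R*\psi=\Re(Ae^{i\nu x})\quad\text{on }[0,1].
\end{equation}
By Lemma \ref{lem:end}, $A\ne0$, and we normalize so that $|A|=1$. Differentiating \eqref{conv} and taking
into account the jump of $\psi$ at the origin, we get
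\begin{equation}\label{conv1}
\psi'+R*\psi'=\Re(i\nu Ae^{i\nu x})-\psi(0)R\quad\text{on }[0,1],
\end{equation}
where $\psi'=-\varphi$ is extended by zero.

Apply Lemma \ref{lem:end} to \eqref{conv}, to its reflection under $x\mapsto1-x$, and to \eqref{conv1}.
By \eqref{WH} at the origin, $R(0)+\int_0^\infty GR=L(0)$. Therefore, up to errors $O(n^{-N})$,
\begin{align*}
\psi(0)&=\Re\big(AX(\nu)\big),\\
0=\psi(1)&=\Re\big(Ae^{i\nu}\overline{X(\nu)}\big),\\
0=\psi'(0)&=\Re\big(i\nu AX(\nu)\big)-L(0)\psi(0).
\end{align*}
Here $|X(\nu)|^{-2}=w_\mu(1)=1-\mu+\mu d/2\in[\frac12,\frac32]$. Further, $X(\nu)$ has argument $-\vartheta$ and
$L(0)=\nu b$, where
$$
\vartheta:=\Im\,\ell_+(\nu)=\frac1\pi\,\mathrm{p.v.}\!\int_0^\infty\frac{\ell(\nu s)}{1-s^2}ds,\qquad
b:=\frac1\pi\int_0^\infty\ell(\nu s)ds=O(1).
$$
Eliminating $\psi(0)$, we see that both $Ae^{i\nu}\overline{X(\nu)}$ and $AX(\nu)(i-b)$ have real parts
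$O(n^{-N})$, while their moduli are bounded away from zero. So the difference of their arguments,
$$
\nu+2\vartheta-\arctan b-\frac\pi2,
$$
is within $O(n^{-N})$ of $\pi\mathbb Z$. Finally, $2\vartheta-\arctan b=\Theta(\mu)+O(an^{-1}\log n)$ by
\eqref{close}, since $\ell(\nu s)=\ell_\mu(s)$ for $s\ge\frac12$.
\end{proof}

\begin{lem}\label{lem:Theta}
The function $\Theta$ is Lipschitz on $[0,1]$, with
$$
\Theta(0)=0,\qquad\Theta(1)=\frac{\pi(d-2)^2}{4d}=\frac{(H-\frac12)^2}{H+\frac12}\,\frac\pi2 .
$$
\end{lem}

\begin{proof}
The substitution $s\mapsto1/s$ on $(1,\infty)$ turns the principal value into
\begin{equation}\label{pv}
\int_0^1\frac{\ell_\mu(s)-\ell_\mu(1/s)}{1-s^2}ds .
\end{equation}
The bound $|\partial_\mu\ell_\mu|\le|w_1-1|/(1\wedge w_1)$ is $O(s^{-\delta})$ at zero and $O(s^{-D})$ at infinity,
and $\ell_\mu(s)$ is jointly smooth near $s=1$. Hence both integrals in $\Theta$ have bounded derivatives in $\mu$.
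Since $\ell_0=0$, we have $\Theta(0)=0$.

For $\mu=1$, by \eqref{w1}, the integral \eqref{pv} equals
$(2-d)\int_0^1\frac{\log s}{1-s^2}ds=(d-2)\frac{\pi^2}8$. The same substitution and termwise integration give
$$
\int_0^\infty\log|1-s^{-d}|ds=d+\int_0^1(1+s^{-2})\log(1-s^d)ds
=d-\sum_{k\ge1}\frac{2d}{k^2d^2-1}=\pi\cot\frac\pi d .
$$
This holds for every $d>1$ and vanishes at $d=2$, so $\int_0^\infty\ell_1=\pi\cot\frac\pi d$. Thus
$\Theta(1)=\frac\pi4(d-2)-(\frac\pi2-\frac\pi d)$, as claimed.
\end{proof}

\subsection{Enumeration of the eigenvalues}\label{sec:enum}

We now drop assumption \eqref{apriori} and let $t$ vary, keeping $n$ fixed. The operator $K_{1+tp_\pm}$ is
affine in $t$, so $\lambda$, $\nu$ and $\mu$ in \eqref{numu} are continuous in $t$. Hence so is
$$
\Phi(t):=\nu+\Theta(\mu)-(n-\tfrac12)\pi .
$$
At $t=0$ we have the Brownian motion, and $\Phi(0)=0$. Whenever $|\Phi(t)|\le1$, condition \eqref{apriori} holds,
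because $\Theta$ is bounded. Lemma \ref{lem:quant} then improves the bound to
$$
|\Phi(t)|\le Can^{-1}\log n=Cn^{-(1+\delta)/2}\log n\le n^{-\delta}<1 .
$$
So $|\Phi|$ never takes the value $1$, and by continuity $|\Phi(1)|\le n^{-\delta}$.

At $t=1$ we have $\mu=O(n^{-\delta})$ if $H>\frac12$, and $1-\mu=O(n^{-\delta})$ if $H<\frac12$. In both cases
$\Theta(\mu)=\theta+O(n^{-\delta})$ by Lemma \ref{lem:Theta}. We have shown that
$$
\lambda_n(1+p_\pm)=g(\nu^\pm),\qquad\nu^\pm=(n-\tfrac12)\pi-\theta+O(n^{-\delta}).
$$
Since $g'(\nu)\le-2\nu^{-3}$, Lemma \ref{lem:sandwich} gives $\nu^+-O(n^{-1})\le\widetilde\nu_n\le\nu^-$.
This proves \eqref{mnun}. \qed

\section{Proof of Theorem \ref{main-thm}}

By the Karhunen--Lo\`eve expansion, $\|\widetilde B\|_2^2$ is distributed as $\sum_n\widetilde\lambda_nZ_n^2$
with i.i.d.\ standard normal $Z_n$. We use the following general result, see also \cite[Theorem 2]{NP23}.

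\begin{thm}[Sytaya \cite{S74}]\label{thm:S}
Let $\lambda_n>0$, $n\ge1$, be summable and let $S(u):=\frac12\sum_n\log(1+2u\lambda_n)$. Then, as $r\to0$,
$$
\P\Big(\sum_n\lambda_nZ_n^2\le r\Big)=\frac{1+o(1)}{\sqrt{-2\pi u^2S''(u)}}\exp\big(ur-S(u)\big),
$$
where $u$ is the root of $S'(u)=r$, that is, the maximizer of $S(u)-ur$.
\end{thm}

From now on $\lambda_n=\widetilde\lambda_n$. With the constants \eqref{c12}, define $x>0$ by $2c_1u=x^D$ and put
$$
A_k:=\frac{(-1)^{k-1}c_2^k}{2\pi D\,k!}\,
\Gamma\Big(\frac{1-k\delta}D\Big)\Gamma\Big(k-\frac{1-k\delta}D\Big),\qquad0\le k<1/\delta .
$$
In particular, $A_0=1/(2\sin\frac\pi D)$.

\subsection{Asymptotic expansion of $S(u)$}

We compare the sum with an integral, in the spirit of \cite{Li92} and \cite{DLL}.

\begin{lem}\label{lem:S}
As $u\to\infty$,
$$
S(u)=\sum_{0\le k<1/\delta}A_kx^{1-k\delta}+\omega\log x+\const+o(1),\qquad
\omega:=\tfrac12(h-\tfrac12)^2+h\zeta(H).
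$$
\end{lem}

\begin{proof}
Let $F(\xi):=\log(1+2ug(\xi))$, so that $2S(u)=\sum_nF(\widetilde\nu_n)$. Uniformly in $u$, we have
$|F'(\xi)|\le C/\xi$ and $|F''(\xi)|\le C/\xi^2$. By \eqref{mnun} and the midpoint rule,
$$
F(\widetilde\nu_n)-\frac1\pi\int_{(n-1)\pi-\theta}^{n\pi-\theta}F(\xi)d\xi=O(n^{-1-\delta}),\qquad n\ge2,
$$
uniformly in $u$. Each of these differences has a limit as $u\to\infty$, since $F-\log2u$ decreases to $\log g$.
Hence their sum converges to a constant. For the same reason,
$F(\widetilde\nu_1)-\frac1\pi\int_0^{\pi-\theta}F=\frac\theta\pi\log2u+\const+o(1)$. As
$\theta D/\pi=(h-\frac12)^2$, we obtain
\begin{equation}\label{SF}
S(u)=\frac1{2\pi}\int_0^\infty F(\xi)d\xi+\tfrac12(h-\tfrac12)^2\log x+\const+o(1).
\end{equation}

Now split
$$
F(\xi)=\log\big(1+(x/\xi)^D\big)+\log(1+Y(\xi)),\qquad Y(\xi):=\frac{c_2\xi^{-\delta}}{1+(\xi/x)^D}.
$$
The first term integrates to $2\pi A_0x$. Let $m:=\lfloor1/\delta\rfloor$. As $x\to\infty$, $Y$ increases to
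$c_2\xi^{-\delta}$, and $(m+1)\delta>1$. So Taylor's formula and dominated convergence give
$$
\int_0^\infty\log(1+Y)d\xi=\sum_{k=1}^m\frac{(-1)^{k-1}}k\int_1^\infty Y^kd\xi+\const+o(1),
$$
where
$$
\int_1^\infty Y^kd\xi=c_2^kx^{1-k\delta}\int_{1/x}^\infty\frac{s^{-k\delta}}{(1+s^D)^k}ds .
$$
If $k\delta<1$, replacing the lower limit $1/x$ by $0$ changes this expression by $\const+o(1)$ and produces a
beta integral. The $k$-th summand is then $2\pi A_kx^{1-k\delta}+\const+o(1)$. If $k\delta=1$, the expression
equals $c_2^k\log x+\const+o(1)$, and the summand is $2\pi h\zeta(H)\log x+\const+o(1)$. Substitute these
into \eqref{SF}.
\end{proof}

\subsection{The saddle point}

For small real $z$ let
\begin{equation}\label{V}
V(z):=\max_{1/2\le y\le2}\bigg(\sum_{0\le k<1/\delta}A_kz^ky^{1-k\delta}-\frac{A_0}Dy^D\bigg).
\end{equation}
At $z=0$ the maximum is attained only at $y=1$ and is nondegenerate. By the implicit function theorem, the
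maximizer $y(z)$ and the value $V(z)=\sum_{k\ge0}V_kz^k$ are analytic near zero. Define
\begin{equation}\label{beta}
\beta_k(H):=V_k\,(2c_1A_0/D)^{\frac{1-k\delta}{2h}},\qquad0\le k<1/\delta .
\end{equation}

Since $2u\widetilde\lambda_n=(x/\pi n)^D(1+o(1))$ as $n\to\infty$, uniformly in $u$, comparison with Riemann
sums shows that, as $u\to\infty$,
\begin{equation}\label{S12}
\frac{uS'(u)}x\to\frac1{2\pi}\int_0^\infty\frac{ds}{1+s^D}=\frac{A_0}D,\qquad
-\frac{u^2S''(u)}x\to\frac1{2\pi}\int_0^\infty\frac{ds}{(1+s^D)^2}.
\end{equation}
Let $r=\eps^2$ and set
$$
x_0:=(2c_1A_0/D)^{\frac1{2h}}\eps^{-1/h},\qquad y:=x/x_0,\qquad z:=x_0^{-\delta}.
$$
Then $ur=x_0A_0y^D/D$. The root of $S'(u)=r$ tends to infinity as $\eps\to0$, so by \eqref{S12} it
corresponds to a value $y^*\to1$.

By Lemma \ref{lem:S}, whenever $y\to1$ the quantity $S(u)-ur$ equals $x_0$ times the bracket in \eqref{V}, plus
$\omega\log x_0+\const+o(1)$. Evaluating at $y^*$ for an upper bound and at $y(z)$ for a lower bound, we get
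\begin{align*}
\max_u\big(S(u)-ur\big)&=x_0V(x_0^{-\delta})+\omega\log x_0+\const+o(1)\\
&=\sum_{0\le k<1/\delta}\beta_k(H)\eps^{\frac{k\delta-1}h}+\omega\log x_0+\const+o(1).
\end{align*}
Theorem \ref{thm:S} and \eqref{S12} now yield the exponential in \eqref{Peps}, with the prefactor
$x_0^{-\omega-1/2}\sim\eps^{(\omega+1/2)/h}$. It remains to note that
$$
\frac{\omega+\frac12}h=\frac{1+(h-\frac12)^2}{2h}+\zeta(H)=\gamma(h)+\zeta(H)
$$
and that $\gamma(h)=\gamma(H)\vee1$. \qed

\begin{rem}\label{rem:same}
The constants of \cite[Section 4]{CKM} are built from two sequences $g_k$ and $h_k$. The recursion for the gamma
function reduces their definitions to $g_ku^{(1-k\delta)/D}=-A_kx^{1-k\delta}$ and
$h_k=-\frac{1-k\delta}Dg_k$. The recipe given there thus amounts to evaluating the bracket in \eqref{V} at
the root of its stationarity equation, with the terms $k>M:=\lfloor\frac1{2\delta}\rfloor$ omitted from that
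equation. The omission moves the point by $O(z^{M+1})$ and the value by $O(z^{2M+2})$. Since $2M+2>1/\delta$, the
resulting constants coincide with \eqref{beta}.
\end{rem}

\begin{example}\label{ex}
Expanding \eqref{V} gives $V_0=A_0(D-1)/D$, $V_1=A_1$ and, for $\delta<\frac12$,
$$
V_2=A_2+\frac{(1-\delta)^2A_1^2}{2(D-1)A_0}.
$$
Hence $\beta_0(H)=h\big(c_1/(D\sin\frac\pi D)^D\big)^{1/(2h)}$. For $H>\frac12$ this gives
$\beta_0(H)=\frac18$, and $\beta_1(H)=2^{2H-4}\Gamma(2H+1)$, as in \cite{CKM}.

As $H\uparrow\frac34$, the coefficient $A_2$ tends to $-\infty$, while $A_0$ and $A_1$ have finite positive limits.
So $\beta_2(H)\to-\infty$. At $H=\frac34$ we have $\kappa^2=9\pi/32$ and $\zeta=-\kappa^2/(2\pi)=-\frac9{64}$, and
therefore
$$
\P\big(\|\widetilde B\|_2\le\eps\big)\sim
\eps^{55/64}\exp\Big(-\frac18\,\eps^{-2}-\frac{3\sqrt\pi}{16\sqrt2}\,\eps^{-1}\Big),\qquad\eps\to0 .
$$
\end{example}

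\end{document}
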